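\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\D{{\mathcal D}}
\newcommand\A{{\mathcal A}}
\newcommand\LL{{\mathcal L}}
\newcommand\RR{{\mathbb R}}
\newcommand\NN{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\p{{\mathfrak p}}
\newcommand\Sh{{\mathfrak s}}
\newcommand\one{{\mathbf 1}}

\title[]{Bispectral dual Hahn polynomials from symmetric parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Dur\'an's theorem on orthogonal polynomials built from the dual Hahn family which satisfy higher order difference equations. It yields the explicit operator and its exact order, under fewer restrictions on the parameters.
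\end{abstract}

\maketitle

\section{Introduction}
The families of the Askey scheme solve two eigenvalue problems at once: a three term recurrence in the degree, and a second order differential or difference equation in the variable. H.L. Krall \cite{Kr} asked which orthogonal polynomials appear if the second equation is allowed to have higher order. Such polynomials now bear his name, and they are bispectral in the sense of \cite{DG}.

For difference operators, the first examples were found by Dur\'an \cite{du0}, who multiplied the classical discrete weights by suitable polynomials (Christoffel transforms). His conjectures for the Charlier, Meixner and Krawtchouk weights were proved by Dur\'an and de la Iglesia \cite{ddI}, by means of the $\D$-operators of \cite{du1}. The dual Hahn weight, which lives on a quadratic lattice, was treated in \cite{du}. The main result there, Theorem 5.1, attaches to three finite sets of positive integers a Christoffel transform $\tilde\rho$ of that weight and a sequence of determinants $q_n$. These have one row of dual Hahn polynomials and three blocks of rows of Hahn polynomials. The theorem says that the $q_n$ are orthogonal with respect to $\tilde\rho$ and are eigenfunctions of an explicit difference operator, whose order it computes.

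Our aim is to give a simpler proof of that theorem. The proof in \cite{du}, the only one we know, imports the eigenvalue equation and an orthogonality criterion from \cite{ddI}. The criterion needs three summation identities, for which the reader is referred to the analogous Charlier computation. Three $\D$-operators have to be checked against a generating function. The order comes from two technical lemmas on degrees, followed by a comparison of the extreme coefficients of the summands of the operator. The sequel \cite{du3} also builds on these arguments.

The proof below quotes only the standard formulas for the dual Hahn and continuous dual Hahn polynomials, and the Chu--Vandermonde sum. It has three ingredients.

\medskip
\noindent\textbf{The first ingredient: symmetric parameters.} Dual Hahn polynomials are continuous dual Hahn polynomials, and these are symmetric in three parameters $t_1,t_2,t_3$. The symmetry permutes the three blocks of rows and the three $\D$-operators, so there is only one case to consider. That $\D$-operator comes from telescoping the three term recurrence.

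\medskip
\noindent\textbf{The second ingredient: each row is an integral.} Let $R_n$ be the dual Hahn polynomials. A telescoping sum shows that each Hahn row, suitably scaled, is the sequence of integrals of $R_n$ against a fixed polynomial multiple of $\tilde\rho$. Its values at negative $n$ are given by the symmetry. Orthogonality is then Lagrange interpolation. Neither the summation identities nor the Hahn difference equation is needed.

\medskip
\noindent\textbf{The third ingredient: the eigenvalue gives the order.} At a large integer point $x$ of the lattice, $q_n$ grows like $n^{x+\mathrm{const}}$. An eigenvalue of degree $r$ in $n$ therefore forces the largest shift in the operator to be exactly $r$. No coefficient of the operator has to be computed or estimated.

\medskip
Several ideas come from earlier work. The determinants and the formula for the operator are those of \cite{du,ddI}. Lemma \ref{lort} is a form of Uvarov's formula for rational modifications of a measure \cite{Uv,Zh}, and its treatment of low degrees follows \cite[Section 4]{ddI}. Lemma \ref{leig} is essentially \cite[Theorem 3.2]{ddI}, for which we give a short direct proof; it is a relative of Reach's lemma \cite{Re} and of Iliev's discrete version \cite[Lemma 4.2]{Il1}. Darboux transforms in the symmetric Askey--Wilson parameters are studied in \cite{HI,Il2}. Extracting a raising operator from the recurrence and the difference equation is a known device, see \cite{Sa}. Reading a difference equation in $x$ as a recurrence for functions of $n$ is the duality with exceptional polynomials used in \cite{du2,Od}.

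Section 3 states three general lemmas on determinants, Section 4 deals with the dual Hahn polynomials, and Section 5 contains the theorem and its proof. The general lemmas are proved in Section 6.

\section{Preliminaries}
We write $(a)_n=a(a+1)\cdots(a+n-1)$. The Chu--Vandermonde sum is the polynomial identity
\begin{equation}\label{chu}
\sum_{j=0}^n(-1)^j\binom nj(b)_j(c+j)_{n-j}=(c-b)_n .
\end{equation}
The degree of a nonzero rational function is that of its numerator minus that of its denominator. Empty products and empty determinants equal $1$.

Given real $\alpha,\beta$, put
$$
\lambda(x)=x(x+\alpha+\beta+1),\qquad y=\Big(x+\frac{\alpha+\beta+1}{2}\Big)^2 .
$$
Since $y-\lambda$ is constant, the polynomials in $\lambda$ and the polynomials in $y$ form the same ring $\PP^\lambda$. Degrees in this ring refer to $y$. A moment functional $\mu$ is a linear form on $\PP^\lambda$, and $f\mu$ is defined by $\langle f\mu,g\rangle=\langle\mu,fg\rangle$. A finitely supported measure in $x$ is identified with its moment functional.

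A difference operator is a finite sum $T=\sum_jd_j(x)\Sh_j$, where the $d_j$ are rational functions and $\Sh_jf(x)=f(x+j)$. Those which map $\PP^\lambda$ into itself form an algebra $\A^\lambda$. The action of $T$ on $\PP^\lambda$ determines the $d_j$, because the numbers $\lambda(x+j)$ are distinct for generic $x$. The reflection $x^*=-x-\alpha-\beta-1$ fixes every element of $\PP^\lambda$, and $\lambda(x^*+j)=\lambda(x-j)$. Hence
\begin{equation}\label{refl}
d_{-j}(x)=d_j(x^*)\qquad\text{for }T\in\A^\lambda .
\end{equation}

\section{Three lemmas on Casorati determinants}\label{sgen}
Let $p_n\in\PP^\lambda$ have degree $n$ for $n\ge0$, and put $p_n=0$ for $n<0$. Let $\nu$ run over an ordered set of $m$ indices. For each $\nu$ we are given a polynomial $Y_\nu(n)$ and a rational function $e_\nu(n)$ such that
\begin{equation}\label{stand}
e_\nu\text{ has no pole at an integer $\ge-m$ and no zero at a negative integer.}
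\end{equation}
Put $\xi^\nu_j(n)=\prod_{k=j+1}^me_\nu(n-k)$ for $0\le j\le m$, and define
\begin{equation}\label{defq}
\Omega(n)=\det\big(\xi^\nu_j(n)Y_\nu(n-j)\big)_{\nu;\,1\le j\le m},\qquad
q_n=\det\begin{pmatrix}p_{n-j}\\[2pt] \xi^\nu_j(n)Y_\nu(n-j)\end{pmatrix}_{\nu;\,0\le j\le m}.
\end{equation}
Here $j$ labels the columns, and the first row of $q_n$ is followed by one row for each $\nu$. For integers $n\ge-m$, define $\gamma_\nu$ and $\psi_\nu$ by
$$
\gamma_\nu(0)=1,\qquad\gamma_\nu(n+1)=e_\nu(n)\gamma_\nu(n),\qquad\psi_\nu(n)=\gamma_\nu(n)Y_\nu(n).
$$

Fix $n\ge0$ and expand $q_n=\sum_s\kappa_sp_s$ along its first row, with $\kappa_s=0$ unless $n-m\le s\le n$. Since $\xi^\nu_j(n)=e_\nu(n-m)\xi^\nu_{j+1}(n+1)$ for $j<m$,
\begin{equation}\label{ends}
\kappa_n=\Omega(n),\qquad\kappa_{n-m}=(-1)^m\,\Omega(n+1)\prod_\nu e_\nu(n-m).
\end{equation}
The vector $(\psi_\nu(n-j))_j$ is $\gamma_\nu(n-m)$ times the row $\nu$ of $q_n$. Therefore
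\begin{equation}\label{kill}
\sum_s\kappa_s\psi_\nu(s)=0\qquad\text{for every }\nu .
\end{equation}

\subsection{Orthogonality}
Given numbers $\theta_\nu$, write $\p=\prod_\nu(\theta_\nu-y)$ and $\p_\nu=\p/(\theta_\nu-y)$.

\begin{lemma}\label{lort}
Let $\mu$ be a moment functional and $N$ a positive integer. Suppose that $\Omega(0)\ne0$ and that
\begin{enumerate}
\item[(a)] $\langle\p\mu,y^jp_k\rangle$ is zero for $0\le j<k$, and is nonzero for $0\le j=k\le N$;
\item[(b)] $\psi_\nu(k)=\langle\p_\nu\mu,p_k\rangle$ for $k\ge0$;
\item[(c)] $\psi_\nu(-k-1)=T_k(\theta_\nu)$ for $0\le k<m$, where $T_k$ is a polynomial of degree $k$ independent of $\nu$.
\end{enumerate}
Then the $\theta_\nu$ are distinct, and $\langle\mu,y^jq_n\rangle=0$ for $0\le j<n$. For $n\le N+m$, the number $\langle\mu,y^nq_n\rangle$ vanishes if and only if $\kappa_{n-m}$ does.
\end{lemma}

\subsection{The eigenvalue equation}
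Define linear operators on $\PP^\lambda$ by
\begin{equation}\label{defD}
\Gamma p_n=np_n,\qquad\D_\nu p_n=\sum_{l=0}^{n-1}e_\nu(l)e_\nu(l+1)\cdots e_\nu(n-1)\,p_l .
\end{equation}
Write $\Omega_{\nu,j}$ for the cofactor of the entry $(\nu,j)$ of $\Omega$.

\begin{lemma}\label{leig}
Let $S(n)$ be a rational function such that $S\Omega$ and all the $\Psi_{\nu,j}=S\xi^\nu_j\Omega_{\nu,j}$ are polynomials. Let $P$ be a polynomial with $P(n)-P(n-1)=S(n)\Omega(n)$, and put
\begin{equation}\label{oper}
D=P(\Gamma)-\sum_\nu M_\nu(\Gamma)\,\D_\nu\,Y_\nu(\Gamma),\qquad M_\nu(n)=\sum_{j=1}^m\Psi_{\nu,j}(n+j).
\end{equation}
Then $Dq_n=P(n)q_n$ for all $n\ge0$.
\end{lemma}

\subsection{The degree}
The last lemma will be used twice, for $\Omega$ and for $q_n$ itself.

\begin{lemma}\label{ldeg}
Suppose that $Y_\nu\neq0$ has degree $g_\nu$ and that $e_\nu(n)=1+b_\nu/n+O(n^{-2})$ as $n\to\infty$. If the numbers $g_\nu+b_\nu$ are distinct, then $\Omega$ is a nonzero rational function of degree $\sum_\nu g_\nu-\binom m2$.
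\end{lemma}

\section{Dual Hahn polynomials and their symmetric parameters}
Let $t=(t_1,t_2,t_3)\in\RR^3$. For $i\in\{1,2,3\}$ we denote the other two indices by $i',i''$ and the $i$-th unit vector by $\one_i$. We put
$$
\sigma_i=t_{i'}+t_{i''},\qquad\phi_k(a;y)=\prod_{v=0}^{k-1}\big((a+v)^2-y\big).
$$
The continuous dual Hahn polynomials, $S_n(-y;t_i,t_{i'},t_{i''})$ in the notation of \cite[Section 9.3]{KLS}, are
\begin{equation}\label{defH}
H_n(y)=H^t_n(y)=\sum_{k=0}^n(-1)^k\binom nk(\sigma_{i'}+k)_{n-k}(\sigma_{i''}+k)_{n-k}\,\phi_k(t_i;y).
\end{equation}
They are monic and satisfy, for all $t$ and all $n\ge0$,
\begin{gather}\label{rec}
(y-t_i^2)H_n=(H_{n+1}-a_nH_n)-c_n(H_n-a_{n-1}H_{n-1}),\\
\nonumber a_n=(n+\sigma_{i'})(n+\sigma_{i''}),\qquad c_n=n(n-1+\sigma_i).
\end{gather}
The coefficients
\begin{align*}
a_n+c_n-t_i^2&=n(2n-1)+2n(t_1+t_2+t_3)+t_1t_2+t_1t_3+t_2t_3,\\
a_{n-1}c_n&=n(n-1+\sigma_1)(n-1+\sigma_2)(n-1+\sigma_3)
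\end{align*}
are symmetric in $t$. This gives the classical fact that \eqref{defH} does not depend on $i$.

Define the moment functional $\LL_t$ by $\langle\LL_t,H^t_n\rangle=\delta_{n,0}$. By \eqref{rec} and induction on $j$,
\begin{equation}\label{fav}
\langle\LL_t,y^jH_k^t\rangle=\delta_{j,k}\,k!\,(\sigma_1)_k(\sigma_2)_k(\sigma_3)_k,\qquad0\le j\le k.
\end{equation}

\begin{lemma}\label{lfun}
For all $t$ and $i$, and all integers $k,n\ge0$,
\begin{align}
\label{raise}(t_i^2-y)\LL_t&=\sigma_{i'}\sigma_{i''}\,\LL_{t+\one_i},\\
\label{mixed}\langle\LL_{t-k\one_i},H^t_n\rangle&=(\sigma_i)_n(k)_n .
\end{align}
\end{lemma}

\begin{proof}
We have $\langle\LL_t,\phi_j(t_i;y)\rangle=(\sigma_{i'})_j(\sigma_{i''})_j$. Indeed, the functional with these values sends \eqref{defH} to $(\sigma_{i'})_n(\sigma_{i''})_n\sum_k(-1)^k\binom nk=\delta_{n,0}$. Now \eqref{raise} follows from $(t_i^2-y)\phi_j(t_i+1;y)=\phi_{j+1}(t_i;y)$. For \eqref{mixed}, write \eqref{defH} with $i'$ in place of $i$, insert $\langle\LL_{t-k\one_i},\phi_j(t_{i'};y)\rangle=(\sigma_i)_j(\sigma_{i''}-k)_j$, and apply \eqref{chu}.
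\end{proof}

From now on $N$ is a positive integer, none of $\alpha,\beta,\alpha+\beta$ is a negative integer, and $t$ is determined by
\begin{equation}\label{par}
\sigma_1=\alpha+1,\qquad\sigma_2=-\beta-N,\qquad\sigma_3=-N .
\end{equation}
Thus $t_2=(\alpha+\beta+1)/2$, $t_1=-N-t_2$, $t_3=\alpha+1-t_2$, and $y=z^2$ with $z=x+t_2$. The dual Hahn polynomials, normalized as in \cite{du}, are
$$
R_n(\lambda)=R_n^{\alpha,\beta,N}(\lambda)=\frac{H^t_n(y)}{n!\,(\sigma_1)_n},\qquad n\ge0 .
$$
Their difference equation \cite[Sections 9.3 and 9.6]{KLS} is $\Gamma R_n=nR_n$, where
\begin{equation}\label{gam}
\Gamma=B(z)(\Sh_1-\Sh_0)+B(-z)(\Sh_{-1}-\Sh_0),\qquad B(z)=\frac{(z+t_1)(z+t_2)(z+t_3)}{2z(2z+1)} .
\end{equation}
In particular $\Gamma\in\A^\lambda$.

Take $i=2$ and $n>N$ in \eqref{defH}. The terms with $k\le N$ vanish, and for an integer $x\ge0$ we are left with
\begin{equation}\label{dual}
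R_n(\lambda(x))=\sum_{N<k\le x}(-1)^k\frac{(-x)_k(x+\alpha+\beta+1)_k}{k!\,(\alpha+1)_k}\binom{n-N-1}{k-N-1},\qquad n>N.
\end{equation}
This is zero if $x\le N$, and is a polynomial in $n$ of degree $x-N-1$ if $x>N$.

The dual Hahn weight
$$
\rho_{\alpha,\beta,N}=\sum_{x=0}^N\frac{(2x+\alpha+\beta+1)(\alpha+1)_x(-N)_xN!}{(-1)^x(x+\alpha+\beta+1)_{N+1}(\beta+1)_xx!}\,\delta_x
$$
has total mass $N!/(\beta+1)_N$ and annihilates $R_1,\dots,R_N$ \cite[Section 9.6]{KLS}. By \eqref{dual} it also annihilates $R_n$ for $n>N$. So \emph{$\rho_{\alpha,\beta,N}$ is a nonzero multiple of $\LL_t$.}

Finally, put
\begin{equation}\label{defe}
e_1(n)=1,\qquad e_i(n)=\frac{n+\sigma_i}{n+\sigma_1},\quad i=2,3,
\end{equation}
and let $\D_i$ be the operator in \eqref{defD} for $p_n=R_n$ and $e_\nu=e_i$.

\begin{lemma}\label{ldop}
The operators $\D_i$ belong to $\A^\lambda$. Explicitly,
\begin{equation}\label{dop}
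1+\D_i=\frac1{y-t_i^2}\Big(\tfrac12[\Gamma,[\Gamma,y]]+\tfrac12[\Gamma,y]-(\Gamma+\sigma_{i'})(\Gamma+\sigma_{i''})\Big).
\end{equation}
\end{lemma}

\begin{proof}
In the monic basis, $(1+\D_i)H_n=\sum_{l=0}^nc_{l+1}\cdots c_nH_l$. Multiplied by $y-t_i^2$, this sum telescopes by \eqref{rec} to $H_{n+1}-a_nH_n$. The two commutator terms in \eqref{dop} send $H_n$ to $\frac12(\Gamma-n)(\Gamma-n+1)(yH_n)$, which is $H_{n+1}$ by \eqref{rec}. This proves \eqref{dop}. Its right hand side is a difference operator, and $\D_i$ preserves $\PP^\lambda$ by definition.
\end{proof}

\section{Bispectral dual Hahn polynomials}
Let $F_1,F_2,F_3$ be finite sets of positive integers with $k_1,k_2,k_3$ elements, and let $h_1,h_3\ge1$ be integers. Empty sets are allowed, with $\max\emptyset=-1$. Put
\begin{align*}
A_i&=\max F_i+h_i,&V_i&=\{f-1:f\in F_i\},\qquad i=1,3,\\
A_2&=\max F_2+1,&V_2&=\{\max F_2-f:f\in F_2\},
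\end{align*}
and $U_i=\{0,1,\dots,A_i-1\}\setminus V_i$. In \cite{du} the sets $U_1,U_2,U_3$ are called $J_{h_1}(F_1)$, $I(F_2)$, $J_{h_3}(F_3)$. Let $m_i$ be the number of elements of $U_i$, and $m=m_1+m_2+m_3$.

The rows are indexed by the pairs $\nu=(i,u)$ with $u\in U_i$, and we call $i$ the type of $\nu$. We define $\Omega$ and $q_n$ by \eqref{defq}, with $p_n=R_n^{\alpha,\beta,N}$, with $e_\nu=e_i$ from \eqref{defe}, and with
\begin{equation}\label{defY}
Y_{i,u}(n)=\begin{cases}
h_u^{\beta+N+1,\alpha+N+1,-2-N}(-n-1),&i=1,\\
h_u^{-\alpha,-\beta,-2-N}(-n-1),&i=2,\\
h_u^{-\alpha,\beta,-\beta-2-N}(-n-1),&i=3.
\end{cases}
\end{equation}
Here the Hahn polynomials are
$$
h_u^{a,b,M}(x)=\sum_{j=0}^u\frac{(-u)_j(u+a+b+1)_j(j-M)_{u-j}(a+j+1)_{u-j}(-x)_j}{j!}.
$$
Up to signs of rows and columns, these are the determinants of \cite[Theorem 5.1]{du}.

\begin{theorem}[Dur\'an]\label{main}
Let $N$ be a positive integer, and let $\alpha,\beta$ be real numbers such that
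\begin{equation}\label{hyp}
\text{none of }\ \alpha-A_2-A_3,\quad\beta-A_2,\quad\alpha+\beta-2A_2\ \text{ is a negative integer.}
\end{equation}
Assume that $\Omega(n)$ is defined and nonzero for $0\le n\le N+m_1+m_2+1$.

\smallskip
\noindent{\rm(1)} For $0\le n\le N+m_1+m_2$, the polynomials $q_n$ have degree $n$ and are orthogonal, with nonzero norm, with respect to
\begin{align*}
\tilde\rho={}&\prod_{f\in F_1}\big(\lambda(x)-\lambda(N+f)\big)\prod_{f\in F_2}\big(\lambda(x)-\lambda(f-A_2)\big)\\
&\times\prod_{f\in F_3}\big(\lambda(x)-\lambda(f-\alpha-1)\big)\;\rho_{\tilde\alpha,\tilde\beta,\tilde N}(x+A_2),
\end{align*}
where $\tilde\alpha=\alpha-A_2-A_3$, $\tilde\beta=\beta-A_2+A_3$ and $\tilde N=N+A_1+A_2$.

\smallskip
\noindent{\rm(2)} They are eigenfunctions of an operator $D=\sum_{j=-r}^rd_j\Sh_j\in\A^\lambda$ with $d_{-r},d_r\ne0$, where
$$
r=\sum_{f\in F_2}f-\sum_{f\in F_1}f-\sum_{f\in F_3}f-\sum_{i=1}^3\binom{k_i}2+k_1A_1+k_3A_3+1 .
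$$
The operator is given explicitly by \eqref{oper}, \eqref{gam}, \eqref{dop} and \eqref{defS}, and its eigenvalue is a polynomial of degree $r$ in $n$.
\end{theorem}

Condition \eqref{hyp} is the first hypothesis on the parameters in \cite{du}. The second one ($\alpha+\beta-1\notin\NN$ if $F_2\neq\emptyset$, and $\alpha-\beta-1\notin\NN$ if $F_3\neq\emptyset$) will not be needed.

The word ``defined'' spells out what is tacit in \cite{du}: if $m_2+m_3>0$ and $\alpha\in\{1,\dots,m-1\}$, then the first column of $\Omega(0)$ contains a division by zero, there as here. Apart from those values, \eqref{hyp} implies \eqref{stand}.

\begin{proof}
Put $\theta_{i,v}=(v+1-t_i)^2$. For $i=1,2,3$, this is the value of $y$ at $x=N+1+v$, $x=-1-v$ and $x=v-\alpha$, respectively. We have
\begin{equation}\label{prod}
\prod_{v=0}^{j-1}(\theta_{i,v}-\theta_{i,u})=\phi_j(1-t_i;\theta_{i,u})=(-u)_j(u+2-2t_i)_j .
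\end{equation}
By \eqref{hyp}, $(1-\sigma_2)_k$ and $(1-\sigma_3)_k$ never vanish, and
$$
C=\prod_{i=1}^3(1-\sigma_i)_{A_{i'}+A_{i''}}\ne0 .
$$
Since $u<A_i$, we may divide $Y_{i,u}$ by $(1-\sigma_{i'})_{u+1}(1-\sigma_{i''})_{u+1}$. This only multiplies $\Omega$ and $q_n$ by a nonzero constant. By \eqref{par} and \eqref{prod}, the three lines of \eqref{defY} then become the single formula
\begin{equation}\label{Ysym}
Y_{i,u}(n)=\sum_{j=0}^u\frac{\phi_j(1-t_i;\theta_{i,u})}{(1-\sigma_{i'})_{j+1}(1-\sigma_{i''})_{j+1}}\binom{n+j}j .
\end{equation}
For $\nu$ of type $i$ and $k\ge0$ we also have
\begin{equation}\label{gsym}
\gamma_\nu(k)=\frac{(\sigma_i)_k}{(\sigma_1)_k},\qquad
\gamma_\nu(-k)=\frac{(1-\sigma_{i'})_k(1-\sigma_{i''})_k}{(1-\sigma_2)_k(1-\sigma_3)_k}\quad(k\le m).
\end{equation}

\medskip
\noindent\emph{Proof of} (1). By \eqref{hyp}, none of $\tilde\alpha,\tilde\beta,\tilde\alpha+\tilde\beta$ is a negative integer. Under \eqref{par}, the parameters $\tilde\alpha,\tilde\beta,\tilde N$ correspond to $t-A$, where $A=(A_1,A_2,A_3)$. Also $y=((x+A_2)+(t_2-A_2))^2$. Hence $\rho_{\tilde\alpha,\tilde\beta,\tilde N}(x+A_2)$ is a nonzero multiple of $\LL_{t-A}$. The factors in front of it in $\tilde\rho$ are the $y-\theta_{i,v}$ with $v\in V_i$. So $\tilde\rho$ is a nonzero multiple of
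$$
\mu=\frac{\Pi}{C\,\p}\,\LL_{t-A},\qquad\text{where}\quad
\Pi=\prod_{i=1}^3\prod_{v=0}^{A_i-1}(\theta_{i,v}-y),\quad
\p=\prod_{i=1}^3\prod_{u\in U_i}(\theta_{i,u}-y).
$$
We check the three conditions of Lemma \ref{lort}.

\smallskip
(a) By \eqref{raise}, the factor $\theta_{i,v}-y$ raises the $i$-th parameter of $\LL$ from $t_i-v-1$ to $t_i-v$. It also multiplies the functional by the two pair sums containing that parameter, each of which then grows by one. Apply all the factors of $\Pi$ to $\LL_{t-A}$, those of each type in order of decreasing $v$. The $i$-th pair sum contributes $(\sigma_i-A_{i'}-A_{i''})\cdots(\sigma_i-1)$, so $\Pi\LL_{t-A}=C\LL_t$. That is, $\p\mu=\LL_t$, and (a) follows from \eqref{fav} and \eqref{par}.

\smallskip
(b) Let $\nu=(i,u)$ and $0\le j\le u$. In the previous computation, keep the factors of type $i$ with $v\le j$ for the end, and stop before applying them. This gives
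\begin{equation}\label{part}
\frac{\Pi}{C\prod_{v=0}^j(\theta_{i,v}-y)}\,\LL_{t-A}=\frac{\LL_{t-(j+1)\one_i}}{(1-\sigma_{i'})_{j+1}(1-\sigma_{i''})_{j+1}} .
\end{equation}
Next,
\begin{equation}\label{tel}
\frac1{\theta_{i,u}-y}=\sum_{j=0}^u\frac{\prod_{v=0}^{j-1}(\theta_{i,v}-\theta_{i,u})}{\prod_{v=0}^j(\theta_{i,v}-y)} .
\end{equation}
Indeed, with $\tau_j=\prod_{v<j}(\theta_{i,v}-\theta_{i,u})/(\theta_{i,v}-y)$, the $j$-th term is $(\tau_j-\tau_{j+1})/(\theta_{i,u}-y)$, while $\tau_0=1$ and $\tau_{u+1}=0$. Multiplied by $\Pi/C$, \eqref{tel} becomes an identity between polynomials, which we apply to $\LL_{t-A}$. By \eqref{prod} and \eqref{part},
$$
\p_\nu\mu=\sum_{j=0}^u\frac{\phi_j(1-t_i;\theta_{i,u})}{(1-\sigma_{i'})_{j+1}(1-\sigma_{i''})_{j+1}}\,\LL_{t-(j+1)\one_i}.
$$
By \eqref{mixed} and \eqref{gsym}, $\langle\LL_{t-(j+1)\one_i},R_k\rangle=\gamma_\nu(k)\binom{k+j}j$. Comparing with \eqref{Ysym}, we get (b).

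\smallskip
(c) Put $n=-k-1$ in \eqref{Ysym}, so that $\binom{n+j}j=(-1)^j\binom kj$. The product \eqref{prod} vanishes for $j>u$. Hence, after multiplying by $\gamma_\nu(-k-1)$, we recognize the sum \eqref{defH} for the parameters $(1-t_1,1-t_2,1-t_3)$, whose pair sums are the $2-\sigma_i$:
$$
\psi_\nu(-k-1)=\frac{H_k^{(1-t_1,1-t_2,1-t_3)}(\theta_\nu)}{(1-\sigma_2)_{k+1}(1-\sigma_3)_{k+1}} .
$$
Since \eqref{defH} does not depend on $i$, this is (c).

\smallskip
Now let $0\le n\le N+m_1+m_2$, so that $n-m\le N-m_3$. If $m_3>0$, then $e_3(n-m)\ne0$. If $m_2>0$, then $A_2\geq1$, so $\beta$ is not an integer $\le0$ and $e_2(n-m)\ne0$. By \eqref{ends}, both $\kappa_n$ and $\kappa_{n-m}$ are nonzero. Lemma \ref{lort} gives (1), and shows that the $\theta_\nu$ are distinct.

\medskip
\noindent\emph{Proof of} (2). Let $\nu=(i,u)$. By \eqref{prod} and \eqref{Ysym}, the degree $g_\nu$ of $Y_\nu$ is the least $v\geq0$ with $\theta_{i,v}=\theta_{i,u}$. Thus $g_\nu\le u$ and $\theta_\nu=(g_\nu+1-t_i)^2$, so the numbers $g_\nu-t_i$ are distinct. Since $b_\nu=\sigma_i-\sigma_1=t_1-t_i$, Lemma \ref{ldeg} gives $\deg\Omega=\sum g_\nu-\binom m2$. Put $\eta=\sum_\nu(u-g_\nu)\ge0$ and
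\begin{equation}\label{defS}
S(n)=n^\eta\,\frac{\prod_{k=0}^{m-1}(n-m+\sigma_1)_k}{\prod_{i=1}^3\prod_{k=0}^{m_i-1}(n-m+\sigma_i)_k}.
\end{equation}

Expand $S\Omega$ or $\Psi_{\nu,j}$ as a sum over permutations. Each term is a polynomial times $S\prod_\nu\xi^\nu_{j_\nu}$, where $\nu\mapsto j_\nu$ is a bijection onto $\{1,\dots,m\}$, and
$$
\xi^\nu_j(n)=\frac{(n-m+\sigma_i)_{m-j}}{(n-m+\sigma_1)_{m-j}}.
$$
The denominators of the $\xi^\nu_{j_\nu}$ cancel against the numerator of $S$. For each type $i$, the $m_i$ numbers $m-j_\nu$, arranged increasingly, are at least $0,1,\dots,m_i-1$. So the numerators of the $\xi^\nu_{j_\nu}$ absorb the denominator of $S$, and each term is a polynomial. By Lemmas \ref{leig} and \ref{ldop}, the operator $D$ of \eqref{oper} belongs to $\A^\lambda$, and $Dq_n=P(n)q_n$ for all $n\ge0$. Moreover,
$$
\deg S\Omega=\sum_{i=1}^3\Big(\sum_{u\in U_i}u-\binom{m_i}2\Big)
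=\sum_{i=1}^3\Big(\sum_{v\in V_i}(A_i-1-v)-\binom{k_i}2\Big)=r-1,
$$
because both brackets count the pairs $v<u$ with $v\in V_i$ and $u\in U_i$. Hence $\deg P=r$.

It remains to find the order. Fix a large integer $x$. For $n>N+m$, the value $q_n(\lambda(x))$ is a determinant of the form $\Omega(n+1)$ with $m+1$ rows. The new row has $e=1$, and its polynomial is \eqref{dual}, of degree $x-N-1$. As $x$ is large, Lemma \ref{ldeg} applies. So $q_n(\lambda(x))$ is a rational function of $n$ of degree $x+x_0$, with $x_0$ independent of $x$.

Write $D=\sum_jd_j\Sh_j$, which is nonzero because $P$ is, and let $J$ be the largest index with $d_J\ne0$. Choose a large integer $x$ which is neither a zero of $d_J$ nor a pole of any $d_j$. In
$$
\sum_jd_j(x)\,q_n(\lambda(x+j))=P(n)\,q_n(\lambda(x)),\qquad n>N+m,
$$
the left hand side has degree $x+J+x_0$ in $n$, and the right hand side has degree $r+x+x_0$. Therefore $J=r$. By \eqref{refl}, the smallest index with $d_j\neq0$ is $-r$.
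\end{proof}

If every $Y_{i,u}$ has degree $u$, as in \cite{du}, then $\eta=0$ and $D$ is the operator constructed there, up to normalization.

The proof also shows that, once $\Omega(0)\ne0$, the rest of the hypothesis on $\Omega$ is necessary for $\tilde\rho$ to have orthogonal polynomials with nonzero norm up to degree $N+m_1+m_2$, as guessed in \cite{du}. Indeed, suppose that the first positive integer zero of $\Omega$ is $n+1\le N+m_1+m_2+1$. By \eqref{ends} and Lemma \ref{lort}, $q_n$ then has degree $n$ and is orthogonal to every polynomial of degree at most $n$.

\section{Proofs of the Lemmas}
We finish with the three lemmas of Section \ref{sgen}.

\begin{proof}[Proof of Lemma \ref{lort}]
The row $\nu$ of $\Omega(0)$ is a multiple of $(\psi_\nu(-j))_{j=1}^m$, which by (c) depends only on $\theta_\nu$. Since $\Omega(0)\ne0$, the $\theta_\nu$ are distinct. Division by $\p$ and Lagrange interpolation give, for any polynomial $f$,
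\begin{equation}\label{lag}
f=\p\,g+\sum_\nu\frac{f(\theta_\nu)}{\p_\nu(\theta_\nu)}\,\p_\nu ,
\end{equation}
where $\deg g=\deg f-m$, or $g=0$ if $\deg f<m$. In the latter case \eqref{lag} shows that $\Lambda(f)=\sum_\nu f(\theta_\nu)/\p_\nu(\theta_\nu)$ is $(-1)^{m-1}$ times the coefficient of $y^{m-1}$ in $f$. For $k\ge-m$ put
$$
E(f,k)=\langle\mu,fp_k\rangle-\sum_\nu\frac{f(\theta_\nu)}{\p_\nu(\theta_\nu)}\,\psi_\nu(k).
$$
If $k\ge0$, then $E(f,k)=\langle\p\mu,gp_k\rangle$ by \eqref{lag} and (b), and (a) applies to it. If $k<0$, then $E(f,k)=-\Lambda(fT_{-k-1})$ by (c). In both cases $E(f,k)$ is zero when $\deg f<k+m$, and is nonzero when $\deg f=k+m$ and $k\le N$. By \eqref{kill},
$$
\langle\mu,fq_n\rangle=\sum_{k=n-m}^n\kappa_kE(f,k).
$$
This vanishes if $\deg f<n$, and reduces to $\kappa_{n-m}E(f,n-m)$ if $\deg f=n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{leig}]
The operator $D$ does not raise degrees. For $0\le l\le n$, the coefficient of $p_l$ in $Dq_n$ is
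\begin{equation}\label{coef}
P(l)\kappa_l-\sum_\nu M_\nu(l)\sum_{s>l}\kappa_s\,e_\nu(l)\cdots e_\nu(s-1)Y_\nu(s),
\end{equation}
and we must show that it equals $P(n)\kappa_l$. For fixed $n-l$, this is an identity between rational functions of $n$, all of whose factors are finite at the integers in question by \eqref{stand}. So we may assume that $l$ is so large that the $e_\nu$ have no zeros, and $S$ has no poles, in $[l-m,\infty)$. On the integers of this interval we replace the normalization $\gamma_\nu(0)=1$ by $\gamma_\nu(l)=1$. The relation \eqref{kill} still holds, for the same reason. Then \eqref{coef} becomes
$$
P(l)\kappa_l-\sum_{k=l+1}^{l+m}\ \sum_{s>l}\kappa_sK_k(s),\qquad K_k(s)=\sum_\nu\Psi_{\nu,k-l}(k)\,\psi_\nu(s).
$$
For $k-m\le s<k$ we have $\xi^\nu_{k-l}(k)\gamma_\nu(s)=\xi^\nu_{k-s}(k)$. So $K_k(s)$ is $S(k)$ times the pairing of the column $k-s$ of $\Omega(k)$ with the cofactors of the column $k-l$:
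\begin{equation}\label{cram}
K_k(s)=\delta_{s,l}\,\big(P(k)-P(k-1)\big),\qquad k-m\le s<k .
\end{equation}
If $k>n$, then \eqref{cram} covers all $s$ with $l<s\le n$, and the inner sum is zero. If $k\le n$, then \eqref{cram} covers all $s$ with $n-m\le s\le l$, and \eqref{kill} gives
$$
-\sum_{s>l}\kappa_sK_k(s)=\sum_{s\le l}\kappa_sK_k(s)=\kappa_l\big(P(k)-P(k-1)\big).
$$
Thus \eqref{coef} telescopes to $\kappa_lP(\min\{n,l+m\})$. This equals $\kappa_lP(n)$, because $\kappa_l=0$ when $l+m<n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ldeg}]
Let $(Q_\nu f)(n)=e_\nu(n)f(n+1)$. Then $\Omega(n+m)=\pm\det(Q_\nu^jY_\nu)_{\nu;\,0\le j<m}$, and column operations replace $Q_\nu^j$ by $(Q_\nu-1)^j$. The operator $Q_\nu-1$ sends a rational function $cn^s+O(n^{s-1})$ to $c(s+b_\nu)n^{s-1}+O(n^{s-2})$. We may take $Y_\nu$ monic. With $s_\nu=g_\nu+b_\nu$, we get
$$
(Q_\nu-1)^jY_\nu=n^{g_\nu-j}\big(s_\nu(s_\nu-1)\cdots(s_\nu-j+1)+O(1/n)\big).
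$$
Hence $\Omega(n+m)=\pm n^{\sum g_\nu-\binom m2}\big(W+O(1/n)\big)$, where $W$ is the Vandermonde determinant of the $s_\nu$. It is nonzero because they are distinct.
\end{proof}

\end{document}
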